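\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Sharp Uniqueness and Non-uniqueness Results for Ground States of Rotating Attractive Bose--Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a planar condensate with attraction $a$ below the critical value $a^*$, in a trap $V$ rotating at velocity $\Omega>0$. Put $W=V-\Omega^2|x|^2/4$. Given a homogeneous function $h$ of any degree $p>0$, we find the necessary and sufficient condition on $h$ under which every $W$ behaving like $h$ at its minimum has a unique ground state, up to a phase, as $a\nearrow a^*$. No regularity of the trap is required. For convex $W$ we prove uniqueness as $a\nearrow a^*$ without any homogeneity or non-degeneracy assumption. For convex polynomials the threshold depends only on the degree. The restriction on $a$ cannot be removed: for every small $a>0$ we construct an analytic, uniformly convex $W$ with two distinct ground states.
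\end{abstract}

\noindent{\it Keywords:} Bose--Einstein condensates; rotation; local uniqueness; convex traps; lowest Landau level

\section{Introduction}

A Bose--Einstein condensate with attractive interactions collapses when the attraction exceeds a critical strength. Just below this strength it forms a narrow peak, whose position and width are selected by the trap. Whether the selection is unique matters, for example, in deriving complete condensation from many-body theory \cite{LNR}. Under rotation the wave function is complex-valued, so arguments based on positivity are not available.

Write $x^\perp=(-x_2,x_1)$ and $D_b=\nabla-\frac{ib}{2}x^\perp$. The Gross--Pitaevskii energy in a planar trap $V$ rotating at velocity $\Omega>0$ is
\[
F_a(u)=\int_{\R^2}\Big(|D_\Omega u|^2+W|u|^2-\frac a2|u|^4\Big)dx,\qquad W(x):=V(x)-\frac{\Omega^2}{4}|x|^2 .
\]
Its {\bf ground states} are the minimizers of
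\[
e_F(a):=\inf\big\{F_a(u):\ \|u\|_2=1,\ \ D_\Omega u,\ \sqrt W u\in L^2(\R^2)\big\}.
\]
We always assume:
\begin{enumerate}
\item[$(V)$] $W$ is measurable, $0\le W\le Ce^{\gamma|x|}$ for some $C,\gamma>0$, and $W(x)\to\infty$ as $|x|\to\infty$.
\end{enumerate}
The last condition holds whenever $\Omega$ is below the critical velocity $\Omega^*:=\sup\{\omega>0: V-\omega^2|x|^2/4\to\infty\}$. Let $w\in H^1(\R^2)$ be the positive radial solution of $-\Delta w+w=w^3$, see \cite{K}, and let $a^*=\|w\|_2^2$. For $0<a<a^*$ the direct method gives a minimizer, cf.\ \cite{GLY}. In what follows, \emph{unique} always means unique up to a constant phase.

The concentration of minimizers as $a\nearrow a^*$ was analyzed in \cite{GS} for $\Omega=0$, and in \cite{LNR,GLY,DNR} under rotation. Uniqueness in this limit was proved in \cite{GLW} for $\Omega=0$ and non-degenerate homogeneous traps of degree $p\ge2$, and in \cite{GLY} for $V=|x|^2$. For rotating traps without symmetry, Guo, Luo and Peng \cite{GLP} obtained the following result in terms of
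\[
H(y):=\int_{\R^2}h(x+y)w^2(x)\,dx .
\]

\noindent{\bf Theorem A.} {\em Fix $0<\Omega<\Omega^*$. Let $W\in C^{1,\alpha}_{loc}$ satisfy $(V)$, vanish only at $0$, and have a gradient of at most exponential growth. Assume $W=h+o(|x|^p)$ and $\nabla W=\nabla h+o(|x|^{p-1})$ as $x\to0$, where $h\in C^1$ is homogeneous of degree $p\in(1,2]$ and positive away from $0$. If $H$ has only one critical point, and this point is non-degenerate, then the minimizer is unique for $a$ close to $a^*$.}

\medskip
Later work treats the mass-subcritical analogue, again for $1<p\le2$ but assuming only that the global minimum of $H$ is unique and non-degenerate \cite{GaL}. There are also results on refined expansions in anisotropic harmonic traps \cite{G}, on particular anharmonic traps \cite{GLLP}, and on small masses when the linear ground state is simple \cite{AGLM}. The purpose of this paper is to determine which hypotheses of Theorem A are really needed.

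\begin{defn}
Let $p>0$. Let $h$ be measurable, with $h(tx)=t^ph(x)$ for $t>0$ and $c|x|^p\le h\le C|x|^p$ for some $c,C>0$. The class $\mathcal V_h$ consists of all $W$ satisfying $(V)$ such that $\inf_{|x|\ge r}W>0$ for every $r>0$, and $W=h+o(|x|^p)$ as $x\to0$.
\end{defn}

\begin{thm}\label{T1}
Let $\Omega>0$, $p>0$, and let $h$ be as above. The following are equivalent.
\begin{enumerate}
\item[(i)] $H$ has exactly one global minimum point $y_0$, and $\nabla^2H(y_0)$ is positive definite.
\item[(ii)] For every $W\in\mathcal V_h$, the minimizer of $e_F(a)$ is unique for all $a<a^*$ sufficiently close to $a^*$.
\end{enumerate}
If (i) fails, then (ii) fails for a trap with $\Omega^*=\infty$ such that $W-h$ is smooth away from $0$ and $\nabla^j(W-h)=o(|x|^{p-j})$ as $x\to0$ for all $j\ge0$.
\end{thm}

\begin{ex}
Condition (i) holds if $h$ is convex, since $\nabla^2H=w^2*\nabla^2h>0$. It can also fail, for every $p$. Take $h=|x|^p(\eta+\chi(x/|x|))$, where $0\le\chi\not\equiv0$ is smooth, even and zero near $(0,\pm1)$. Then $H$ is even, and $H(0,L)<H(0)$ if first $L$ is large and then $\eta>0$ is small.
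\end{ex}

For convex traps no homogeneous model is needed.

\begin{thm}\label{T2}
(i) Let $\Omega>0$, and let $W$ satisfy $(V)$ with $\inf W=0$. Suppose that, for some $R>0$, $W$ is convex in $B_{50R}$ and $\inf_{|x|\ge R}W>0$. Then the minimizer of $e_F(a)$ is unique for all $a<a^*$ sufficiently close to $a^*$. In particular, this holds for every convex $W$ satisfying $(V)$.

(ii) For each $m\ge2$ there is $a_m<a^*$, depending only on $m$, such that the minimizer is unique for all $a\in(a_m,a^*)$, all $\Omega>0$, and all convex polynomials $W$ of degree at most $m$ satisfying $(V)$.
\end{thm}

Part (i) allows different orders of vanishing in different directions, infinitely flat minima, and flat bottoms such as $W=\operatorname{dist}(x,K)^2$ with $K$ compact and convex. Part (ii) gives one absolute threshold for all harmonic traps $V=\nu_1x_1^2+\nu_2x_2^2$ and all $\Omega\in(0,\Omega^*)$.

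One might now expect a convex trap to have a unique ground state for every $a\in(0,a^*)$. This is false.

\begin{thm}\label{T3}
There is $\underline a\in(0,a^*)$ with the following property. For every $\Omega>0$ and every $a\in(0,\underline a)$, there is a real-analytic, uniformly convex $W$, even in each variable and satisfying $(V)$, for which the minimizer of $e_F(a)$ is not unique.
\end{thm}

After subtracting a constant, these traps satisfy all hypotheses of Theorem A, with $h$ a quadratic form. Two questions are not settled here. We do not know whether the threshold in Theorem \ref{T2}(i) can be chosen independently of the convex trap and of $\Omega$. Nor do we decide uniqueness in rotating anisotropic harmonic traps for every $a$.

The proof of Theorem A uses Pohozaev identities, in which the rotation produces errors $o(\eps^4)$ while the trap contributes $\eps^{2+p}$; here $\eps$ is the width of the peak. We argue differently. Each minimizer is split into a position, a width and a profile, and we \emph{exchange the profiles} of two minimizers. By magnetic translation invariance, which is also exploited in \cite{BNV,DNR}, the rotation then causes no error in the position variable. For flat convex traps the position may be determined by exponentially small tails, which we control by a pointwise lower bound and a weighted inequality for convex functions. Theorem \ref{T3} follows by counting the zeros of minimizers of a limit problem for band-limited functions.

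Section 2 contains the uniform estimates of minimizers, and Section 3 the exchange inequality. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6, respectively.

\section{Uniform estimates as $a\nearrow a^*$}

This section adapts the blow-up analysis of \cite{GLY,GLP,DNR} to rough and varying traps. Put $Q=w/\sqrt{a^*}$ and $\delta=1-a/a^*$, so that $\|Q\|_2=\|\nabla Q\|_2=\frac{a^*}2\|Q\|_4^4=1$. We use the Gagliardo--Nirenberg, diamagnetic and Landau inequalities \cite{W1,LL,AHS}
\begin{equation}\label{GN}
\tfrac{a^*}{2}\|u\|_4^4\le\|\nabla|u|\|_2^2\|u\|_2^2,\qquad|\nabla|u||\le|D_bu|,\qquad b\|u\|_2^2\le\|D_bu\|_2^2 .
\end{equation}
If $f_n\ge0$, $\|f_n\|_2=1$, $\|f_n\|_4=\|Q\|_4$ and $\|\nabla f_n\|_2\to1$, then suitable translates of $f_n$ converge to $Q$ in $H^1$, by \cite{Li,K}.

By \cite{W2,K}, the operator $-\Delta+1-w^2$ is nonnegative with kernel $\R w$. The form of $-\Delta+1-3w^2$ is nonnegative on $w^\perp$, where it vanishes exactly on the span of $\partial_1w$, $\partial_2w$ and $w+x\cdot\nabla w$. No nonzero element of this span is orthogonal to $x_1w$, $x_2w$ and $w^3$. By compactness there is therefore $c_0>0$ such that, for real $f_1,f_2$,
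\begin{equation}\label{coer}
\int w^2(3f_1^2+f_2^2)\le(1-c_0)\|f_1+if_2\|_{H^1}^2
\quad\text{if } f_1\perp w,x_1w,x_2w,w^3,\ \ f_2\perp w .
\end{equation}

For $\xi=(y,\eps)\in\R^2\times(0,\infty)$ let $T_\xi v(x)=\eps^{-1}v(\frac{x-y}\eps)e^{\frac{i\Omega}2y^\perp\cdot x}$. A direct computation gives
\begin{equation}\label{J}
J(\xi,v):=F_a(T_\xi v)=\eps^{-2}\E(v)-\Omega\Lambda(v)+\frac{\Omega^2\eps^2}4M(v)+P_W(\xi,|v|^2),
\end{equation}
where
\begin{gather*}
\E(v)=\int\Big(|\nabla v|^2-\frac a2|v|^4\Big),\qquad\Lambda(v)=\int x^\perp\cdot\operatorname{Im}(\bar v\nabla v),\\
M(v)=\int|x|^2|v|^2,\qquad P_g(\xi,\rho)=\int g(y+\eps x)\rho(x)\,dx .
\end{gather*}
A minimizer $u$ decays exponentially, by Kato's inequality and $(V)$. After a change of phase it can thus be written as $u=T_\xi v$ with
\begin{equation}\label{norm}
\|v\|_2=1,\qquad\int x|v|^2=0,\qquad\|v\|_4=\|Q\|_4,\qquad\int Qv\in[0,\infty).
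\end{equation}
We call $\xi$ the \emph{parameter} and $v$ the \emph{profile} of $u$. By \eqref{GN}, $\E(v)\ge\delta=\E(Q)$ and $0\le\int W|u|^2\le e_F(a)$. With
\[
b=\Omega\eps^2,\qquad U(x)=\eps^2W(y+\eps x),\qquad k^2=1-\delta-\eps^2e_F(a),
\]
the Euler--Lagrange equation and the energy identity read
\begin{equation}\label{EL}
(-D_b^2+U+k^2)v=a|v|^2v,\qquad\|D_bv\|_2^2+\int U|v|^2=1-\delta+\eps^2e_F(a).
\end{equation}

We work along sequences $(a_n,\Omega_n,W_n)$ with $a_n\nearrow a^*$, of one of two types:
\begin{enumerate}
\item[(S1)] $\Omega>0$ is fixed, $(V)$ holds uniformly in $n$, and $e_F(a_n)\to0$;
\item[(S2)] $\Omega_n>0$ is arbitrary, and each $W_n$ is a convex polynomial of degree at most $m$ which tends to infinity and has minimum $0$.
\end{enumerate}
The index $n$ is suppressed, constants are independent of it, and estimates are meant for large $n$. A fixed $W$ as in Theorem \ref{T1} or \ref{T2}(i) gives a sequence of type (S1), because $J((x_0,\delta^{1/4}),Q)\to0$ at a zero $x_0$ of $W$.

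\begin{lem}\label{L1}
In both cases $b\to0$, $k\to1$, $0\le U\le o(1)e^{|x|/4}$, and
\[
|v(x)|\le Ce^{-k|x|},\qquad\sum_{j=0}^2\big\|e^{|x|/2}\nabla^j(v-Q)\big\|_2\to0 .
\]
In particular $v\to Q$ uniformly. In case (S1), $\eps\to0$ and $y$ is bounded.
\end{lem}

\noindent{\bf Proof.} 1. We claim that $\eps^2e_F(a)\to0$. In case (S1), \eqref{GN} and \eqref{EL} give $\eps^2(\Omega-e_F(a))\le1$, so $\eps$ is bounded and the claim follows.

In case (S2), suppose $\eps^2e_F(a)\ge c$ along a subsequence. After a dilation and a magnetic translation we may assume $e_F(a)=1$ and $W(0)=0$. Then $\|D_\Omega u\|_2^2+\int W|u|^2\le C_0$. Hence $\Omega\le C_0$, and the convex set $\{W\le2C_0\}$ carries at least half of the mass. A strip of width $l$ carries mass at most $Cl$, since $|u|$ is bounded in $H^1$. The set therefore has width at least $c$, and so contains a disc $B_r(x_0)$ with $r$ independent of $n$. By convexity, $W\le 2C_0t$ on $B_{tr}(tx_0)$ for $0<t<1$. Thus the polynomial $W(tx_0+t\,\cdot)$ has coefficients $O(t)$, and
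\[
1\le J((tx_0,t),Q)\le\delta t^{-2}+Ct .
\]
This is false for $t=\delta^{1/3}$.

2. Now $k\to1$, and \eqref{GN} and \eqref{EL} give $\|\nabla|v|\|_2\to1$, $\|D_bv\|_2\to1$ and $\int U|v|^2\to0$. So $f=|v(\cdot+x_n)|\to Q$ in $H^1$ for some $x_n$. By Kato's inequality,
\[
(-\Delta+k^2)f\le af^3 .
\]
Hence $f\le(-\Delta+k^2)^{-1}(af^3)$, and the right side tends to $Q$ uniformly. Comparison outside a fixed ball gives $f\le Ce^{-|x|/2}$. Since $(-\Delta+k^2)e^{-k|x|}=k|x|^{-1}e^{-k|x|}\ge ce^{-3|x|/2}$, a second comparison gives $f\le Ce^{-k|x|}$. The second condition in \eqref{norm} now forces $x_n\to0$.

Along a subsequence, $b\to b_0\le1$ and $v\to Q\vartheta$ in $L^2$ and weakly in $H^1_{loc}$, where $|\vartheta|=1$. Then
\[
1\ge\|D_{b_0}(Q\vartheta)\|_2^2=1+\|QD_{b_0}\vartheta\|_2^2,
\]
so $D_{b_0}\vartheta=0$. The two components of $D_{b_0}$ have commutator $-ib_0$. Thus $b_0=0$, and $\vartheta=1$ by \eqref{norm}.

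3. In case (S1) it follows that $\eps\to0$, and $y$ is bounded because $\int W|u|^2\to0$. Hence $U\le C\eps^2e^{\gamma\eps|x|}$. In case (S2), $\int U|v|^2\to0$ implies that the coefficients of the nonnegative polynomial $U$ tend to $0$. This proves the bound on $U$.

Testing \eqref{EL} with a cut-off of $\bar v$ gives $\|D_bv\|_{L^2(B_2(x))}\le Ce^{-k|x|}$. We write \eqref{EL} as
\[
-\Delta v=-ib\,x^\perp\cdot\nabla v-\big(\tfrac{b^2}4|x|^2+U+k^2-a|v|^2\big)v .
\]
Interior estimates yield $v\to Q$ in $H^2_{loc}$ and $\|v\|_{H^2(B_1(x))}\le Ce^{-2|x|/3}$. The weighted convergence follows. \qed

\medskip
Derivatives of $P_g$ need no regularity of $g$. Indeed, a change of variables gives $\eps\nabla_yP_g(\xi,\rho)=-P_g(\xi,\nabla\rho)$ and $\eps\partial_\eps P_g(\xi,\rho)=-P_g(\xi,\operatorname{div}(x\rho))$. Set
\[
N_g(\xi)=\sup_x|g(y+\eps x)|e^{-|x|/4},\qquad\|\rho\|_{(j)}=\sum_{l\le j}\int e^{|x|/3}|\nabla^l\rho| .
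\]
If $\|\rho\|_{(j)}<\infty$, then $P_g(\cdot,\rho)$ is of class $C^j$ wherever $N_g$ is locally bounded, and
\begin{equation}\label{P}
\eps^j|\nabla_\xi^jP_g(\xi,\rho)|\le CN_g(\xi)\|\rho\|_{(j)},\qquad j=0,1,2 .
\end{equation}
Lemma \ref{L1} gives $\||v|^2-Q^2\|_{(2)}\to0$.

We next show that the decay rate $k$ is exact up to distances of order $1/\eps$.

\begin{lem}\label{L2}
In case (S1), for each $L>0$ there is $c>0$ such that $|v(x)|\ge c\sqrt\eps\,e^{-k|x|}$ for $|x|\le L/\eps$.
\end{lem}

\noindent{\bf Proof.} By Mehler's formula \cite{AHS}, $G=(-D_b^2+k^2)^{-1}$ has the kernel $e^{\frac{ib}2x'^\perp\cdot x}g_b(|x-x'|)$, where
\[
g_b(r)=\int_0^\infty\frac{b}{4\pi\sinh bt}\exp\Big(-\frac{br^2}4\coth bt-k^2t\Big)dt\le g_0(r)=\frac{K_0(kr)}{2\pi}.
\]
Let $r\le L/\eps+1$, $t_0=(1+r)/(2k)$ and $t_0\le t\le t_0+\sqrt{t_0}$. Then $bt=O(\eps)$ and
\[
\frac{br^2}4\coth bt+k^2t\le kr+\frac{(2kt-r)^2}{4t}+\frac{b^2r^2t}{12}\le kr+C .
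\]
Integrating over these $t$ gives $g_b(r)\ge c(1+r)^{-1/2}e^{-kr}$.

For $|x|\le L/\eps$ we have $b|x|=O(\eps)$. Lemma \ref{L1} therefore gives
\[
\big|e^{\frac{ib}2x'^\perp\cdot x}a|v|^2v(x')-a^*Q^3(x')\big|\le o(1)e^{-2|x'|}.
\]
Since $g_0*e^{-2|\cdot|}\le C(1+|x|)^{-1/2}e^{-k|x|}$, we obtain
\[
\re G(a|v|^2v)(x)\ge(c-o(1))(1+|x|)^{-1/2}e^{-k|x|}\ge c\sqrt\eps\,e^{-k|x|}.
\]
Put $k'=k-\gamma\eps$. Then $|Uv|\le C\eps^2e^{-k'|x|}$, and $(-\Delta+k^2)e^{-k'|x|}\ge c\eps e^{-k'|x|}$. Hence $|G(Uv)|\le C\eps e^{-k'|x|}\le C\eps e^{-k|x|}$ for $|x|\le L/\eps$. As $v=G(a|v|^2v-Uv)$, the lemma follows. \qed

\section{Analysis of the difference of two minimizers}

We continue with a sequence of type (S1) or (S2), and put $\|\phi\|_b^2=\|D_b\phi\|_2^2+\|\phi\|_2^2$. Let $v$ be the profile of a minimizer with parameter $\xi$. Let $\tilde v$ be either $Q$ or the profile of another minimizer, and let $\phi=\tilde v-v$. Since $x^\perp\cdot\nabla Q=0$, Lemma \ref{L1} gives
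\begin{equation}\label{diff}
\begin{gathered}
|\Lambda(\tilde v)-\Lambda(v)|\le\|x^\perp\cdot\nabla(v+\tilde v)\|_2\|\phi\|_2=o(1)\|\phi\|_b,\\
|M(\tilde v)-M(v)|+\big\||\tilde v|^2-|v|^2\big\|_{(1)}\le C\|\phi\|_b .
\end{gathered}
\end{equation}

\begin{lem}\label{L3}
We have $\eps^2\big(J(\xi,\tilde v)-J(\xi,v)\big)\ge c\|\phi\|_b^2$.
\end{lem}

\noindent{\bf Proof.} By \eqref{EL}, $\|\tilde v\|_2=\|v\|_2$ and $\|\phi\|_\infty\to0$, the left side equals
\[
\int\big(|D_b\phi|^2+(U+k^2)|\phi|^2\big)-a\int\big(|v|^2|\phi|^2+2(\re\bar v\phi)^2\big)+o(1)\|\phi\|_2^2 .
\]
The first integral is at least $(1-o(1))\|\phi\|_b^2$. Assume $\phi\ne0$. Along a subsequence, $\phi/\|\phi\|_b$ converges to some $f_1+if_2$, weakly in $L^2$ and strongly in $L^2_{loc}$. Since $b\to0$, we have $\|f_1+if_2\|_{H^1}\le1$.

By \eqref{norm}, $\operatorname{Im}\int Q\phi=0$, and $\re\int\varrho\,(v+\tilde v)\bar\phi=0$ for each of the weights $\varrho=1$, $x_1$, $x_2$, $|v|^2+|\tilde v|^2$. In the limit these are the orthogonality conditions of \eqref{coer}. Consequently
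\[
\frac{a}{\|\phi\|_b^2}\int\big(|v|^2|\phi|^2+2(\re\bar v\phi)^2\big)\to\int w^2(3f_1^2+f_2^2)\le1-c_0,
\]
which proves the lemma. \qed

\medskip
Now let $T_{\xi_1}v_1$ and $T_{\xi_2}v_2$ be two minimizers, with the associated $b_j$, $U_j$, $k_j$. The costs of exchanging their profiles are
\[
\Gamma_1=\eps_2^2\big(J(\xi_2,v_1)-e_F(a)\big)\ge0,\qquad\Gamma_2=\eps_1^2\big(J(\xi_1,v_2)-e_F(a)\big)\ge0 .
\]
We put $\Gamma=\Gamma_1+\Gamma_2$.

\begin{prop}\label{key}
Let $\phi=v_2-v_1$, and suppose that $\Theta\ge0$ satisfies
\begin{equation}\label{Theta}
\Big|\int(U_2-U_1)(|v_1|^2-|v_2|^2)\Big|\le\Theta\|\phi\|_{b_1}.
\end{equation}
Then
\[
c\|\phi\|_{b_1}^2\le\Gamma\le o(1)(b_2-b_1)^2+C\Theta^2 .
\]
In particular, two minimizers with the same parameter agree up to a phase.
\end{prop}

\noindent{\bf Proof.} Insert $e_F(a)=J(\xi_2,v_2)$ in $\Gamma_1$ and $e_F(a)=J(\xi_1,v_1)$ in $\Gamma_2$. The terms containing $\E$ cancel, and
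\begin{align*}
\Gamma={}&-(b_2-b_1)\big(\Lambda(v_1)-\Lambda(v_2)\big)+\frac{b_2^2-b_1^2}4\big(M(v_1)-M(v_2)\big)\\
&+\int(U_2-U_1)(|v_1|^2-|v_2|^2).
\end{align*}
By \eqref{diff}, $\Gamma\le(o(1)|b_2-b_1|+\Theta)\|\phi\|_{b_1}$. By Lemma \ref{L3}, $\Gamma\ge\Gamma_2\ge c\|\phi\|_{b_1}^2$. Together these give the assertion. \qed

\medskip
Since $\|v_1\|_2=\|v_2\|_2$, any constant may be subtracted from $U_2-U_1$ in \eqref{Theta}.

\section{Proof of Theorem \ref{T1}}

Put $\bar p=\min\{p,2\}$, $\alpha=\delta^{1/(2+\bar p)}$ and $\nu=\Omega^2M(Q)/4$. Define
\[
\Phi_g(\xi)=\lambda(\eps)+P_g(\xi,Q^2).
\]
Here $\lambda(\eps)=\eps^{-2}$ if $p<2$, and $\lambda(\eps)=\eps^{-2}+\nu\eps^2$ if $p=2$. If $p>2$, we set $\lambda(\nu^{-1/4})=0$ and $\lambda=+\infty$ elsewhere.

\begin{lem}\label{L4}
Fix $\Omega>0$, and let $a_n\nearrow a^*$. Suppose that $W=W_n$ satisfies $(V)$ uniformly, that $c\min\{|x|^p,1\}\le W\le C|x|^pe^{\gamma|x|}$, and that $\alpha^{-p}W(\alpha x)\to g(x)$ a.e. Then the sequence is of type (S1), $\E(v)/\delta\to1$, and a subsequence of $\xi/\alpha$ converges to a global minimum point of $\Phi_g$.
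\end{lem}

\noindent{\bf Proof.} We have $e_F(a)\le J((0,\alpha),Q)\le C\alpha^{\bar p}$, so (S1) holds. Since $\int W|u|^2\to0$, we get $\xi\to0$ and $N_W(\xi)\le C|\xi|^p\to0$. Lemma \ref{L3} and \eqref{diff} with $\tilde v=Q$ give
\[
c\|\phi\|_b^2\le\eps^2\big(J(\xi,Q)-e_F(a)\big)=\delta-\E(v)+o(\eps^2)\|\phi\|_b .
\]
As $\E(v)\ge\delta$, it follows that $\|\phi\|_b=o(\eps^2)$, $\E(v)=\delta+o(\eps^4)$, and
\begin{equation}\label{exp}
e_F(a)=\delta\eps^{-2}+(\nu+o(1))\eps^2+P_W(\xi,Q^2).
\end{equation}
Both $P_W(\xi,Q^2)$ and $P_W(\xi,|v|^2)$ are comparable to $|\xi|^p$. Hence $\delta\eps^{-2}+\eps^2+|\xi|^p\le C\alpha^{\bar p}$. This gives $c\le\eps/\alpha\le C$ and $\E(v)/\delta\to1$.

By dominated convergence and \eqref{P}, $\alpha^{-p}P_W(\alpha\xi',\rho)\to P_g(\xi',Q^2)$ locally uniformly in $\xi'$, for both $\rho=Q^2$ and $\rho=|v|^2$. We compare \eqref{exp} with $e_F(a)\le J(\alpha\xi',Q)$. If $p\le2$, then $|y|\le C\alpha$ and the lemma follows. If $p>2$, the comparison gives $\eps/\alpha\to\nu^{-1/4}$. Moreover, by \eqref{J}, $y$ is an exact minimum point of $P_W((\cdot,\eps),|v|^2)$. Comparison with the point $0$ gives $|y|\le C\alpha$, and we pass to the limit in this minimality property. \qed

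\medskip
Observe that $\Phi_h(\eps y',\eps)=\lambda(\eps)+\eps^pH(y')/a^*$. The minimum points of $\Phi_h$ are therefore the points $(\eps_0y_0,\eps_0)$, where $y_0$ minimizes $H$ and $\eps_0$ minimizes $\lambda(\eps)+\eps^p\min H/a^*$. The number $\eps_0$ is unique. For $p\le2$ it is non-degenerate, by strict convexity in $\log\eps$.

\medskip
\noindent{\bf Proof of Theorem \ref{T1}.} We proceed in three steps.

\smallskip
\noindent{\em Step 1. (i) implies (ii).} Let $W\in\mathcal V_h$, and take two minimizers along a sequence $a\nearrow a^*$. By Lemma \ref{L4}, $\xi_j/\alpha\to\xi_0=(\eps_0y_0,\eps_0)$ for $j=1,2$. Write $\xi_2-\xi_1=\alpha(z,s)$. We apply \eqref{P} to $h$ and to $\alpha^{-p}W(\alpha\,\cdot)-h$, and obtain
\[
\alpha^{-p}P_W(\alpha\,\cdot,|v_1|^2)\to P_h(\cdot,Q^2)\quad\text{in }C^2\text{ near }\xi_0 .
\]
If $p\le2$, the Hessian of $\alpha^{-p}J(\alpha\,\cdot,v_1)$ thus converges near $\xi_0$ to that of $\Phi_h$, which is positive definite by (i). If $p>2$, then \eqref{J}, $\E(v_1)>0$ and (i) show that the Hessian of $J(\alpha\,\cdot,v_1)$ in the direction $(z,s)$ is at least $c\alpha^2s^2+\alpha^p(c|z|^2-Cs^2)$ near $\xi_0$. Since $\xi_1$ minimizes $J(\cdot,v_1)$, in both cases
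\[
\Gamma_1\ge c\alpha^4s^2+c\alpha^{2+p}(|z|^2+s^2).
\]
By \eqref{P} and \eqref{diff}, inequality \eqref{Theta} holds with $\Theta=C\alpha^{2+p}(|z|+|s|)$. Proposition \ref{key} gives
\[
\Gamma_1\le o(\alpha^4)s^2+C\alpha^{4+2p}(|z|^2+s^2).
\]
Hence $z=0$ and $s=0$, and the two minimizers agree up to a phase.

\smallskip
\noindent{\em Step 2. A perturbation of the limit problem.} Assume that (i) fails. We claim that there are $f_0,f_1\in C_c^\infty(\R^2\setminus\{0\})$ and constants $d_0,d_1$ such that the bounded functions $\ell_j=P_{f_j}(\cdot,Q^2)-d_j$ have the following property.
\begin{enumerate}
\item[$(*)$] For each small $\tau>0$ there is $\eta\in(0,\tau]$ such that, for $|t|\le1$, every global minimum point of $\Psi_t=\Phi_h+\eta\ell_0+t\tau\ell_1$ satisfies $\ell_1\ne0$, and satisfies $t\ell_1<0$ if $t=\pm1$.
\end{enumerate}
For small $\tau$ these minimum points lie in the compact set $K=\{\Phi_h\le\min\Phi_h+1\}$, close to those of $\Phi_h$. For a harmonic polynomial $f$ we have $P_f(\xi,Q^2)=f(y)$, while $P_{|x|^2}(\xi,Q^2)=|y|^2+M(Q)\eps^2$. Cutting off the polynomials near $0$ and $\infty$ changes these functions arbitrarily little in $C^2_{loc}$.

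Suppose first that all minimum points of $H$ are non-degenerate. They are then finite in number, and there are at least two. Approximating an affine function of $y$, we choose $\ell_1$ which is nonzero at each minimum point of $\Phi_h$ and takes both signs on them. We take $\ell_0=0$. Since $\min\Psi_{\pm1}<\min\Phi_h$, property $(*)$ follows.

Otherwise, after rotating the axes, $\partial_{y_1}^2\Phi_h(\xi_0)=0$ at some minimum point $\xi_0$. Write $\xi-\xi_0=(z_1,z_2,s)$. We choose $\ell_1$ and $\ell_0$ close to $z_1$ and $z_2^2-z_1^2$, respectively, in $C^2$ on a convex neighborhood of $K$, with
\[
\ell_0(\xi_0)=\ell_1(\xi_0)=0,\qquad\nabla\ell_0(\xi_0)=0 .
\]
The last condition is arranged by adding to $f_0$ a small combination of fixed cut-offs of $x_1$, $x_2$ and $|x|^2$; the corresponding gradients at $\xi_0$ are independent.

If the approximation is close enough, then $\ell_0\ge-s^2$ on $K\cap\{\ell_1=0\}$. Also $\Phi_h\ge\min\Phi_h+cs^2$ on $K$. For small $\eta$ we thus have $\Psi_t\ge\Psi_t(\xi_0)$ on $K\cap\{\ell_1=0\}$. But $\xi_0$ does not minimize $\Psi_t$, because $\partial_{y_1}\Psi_t(\xi_0)\ne0$ for $t\ne0$ and $\partial_{y_1}^2\Psi_0(\xi_0)<0$. So no minimum point lies on $\{\ell_1=0\}$. Finally, $\min(\Phi_h\pm\tau\ell_1)<\min\Phi_h$, which gives the sign condition when $\eta$ is small, depending on $\tau$. This proves $(*)$.

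\smallskip
\noindent{\em Step 3. (ii) fails if (i) fails.} Take $\tau_n\to0$ and the corresponding $\eta_n$, so small that $f_{n,t}=\eta_nf_0+t\tau_nf_1$ satisfies $|f_{n,t}|\le h/2$ for $|t|\le1$. Put $h_+=h+|x|^{p+2}$ and $\alpha_0=1$. We choose $a_n\nearrow a^*$ inductively. With $\alpha_n$ the value of $\alpha$ at $a_n$, let
\[
A_n=\{\alpha_n^2<|x|<\alpha_{n-1}^2\},\qquad L_n(u)=\int f_1(x/\alpha_n)|u|^2dx-d_1 .
\]
We require that $f_0(\cdot/\alpha_n)$ and $f_1(\cdot/\alpha_n)$ be supported in $A_n$. We also require that, whenever $|t|\le1$ and
\[
h_+/2\le W\le2h_+\ \text{ in }\R^2,\qquad W=h_++\alpha_n^pf_{n,t}(\cdot/\alpha_n)\ \text{ in }A_n,
\]
every minimizer of $e_F(a_n)$ satisfy $L_n(u)\ne0$, and $tL_n(u)<0$ if $t=\pm1$. This holds once $a_n$ is close enough to $a^*$. Indeed, $L_n(u)=P_{f_1}(\xi/\alpha_n,|v|^2)-d_1$, so a sequence of counterexamples would contradict Lemma \ref{L4} and $(*)$.

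For $\mathbf t\in[-1,1]^{\mathbb N}$ define
\[
W_{\mathbf t}=h_++\sum_n\alpha_n^pf_{n,t_n}(\cdot/\alpha_n)\in\mathcal V_h .
\]
Let $e_n^\pm(\mathbf t)$ be the infimum of $F_{a_n}$ in this trap under the constraints $\|u\|_2=1$ and $\pm L_n(u)\ge0$. It is attained, by the direct method. It is continuous in $\mathbf t$ for the product topology, because $\mathbf t\mapsto W_{\mathbf t}-h_+$ is continuous into $L^\infty$. By construction, $e_n^+-e_n^-$ has the sign of $t_n$ when $t_n=\pm1$. The Poincar\'e--Miranda theorem gives a common zero of the first $N$ of these differences, for every $N$. By compactness they all vanish at some $\mathbf t$.

In this trap, each $e_F(a_n)$ has a minimizer with $L_n\ge0$ and one with $L_n\le0$. Since $L_n\ne0$ on minimizers, their densities differ. The other stated properties of $W_{\mathbf t}$ are clear from its formula. \qed

\section{Proof of Theorem \ref{T2}}

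We begin with a weighted inequality in which only the second derivative in one direction appears on the right. Hessians of convex functions are understood as measures.

\begin{lem}\label{L5}
Let $\sigma=e^{-2k|x|}$ with $\frac12\le k\le2$, and let $Y$ be convex and Lipschitz on $\R^2$. Then for all $z\in\R^2$,
\[
\inf_{\mu\in\R}\int|z\cdot\nabla Y-\mu|^2\sigma\le C\|\nabla Y\|_\infty\int\sigma\,\nabla^2Y[z,z].
\]
\end{lem}

\noindent{\bf Proof.} By mollification we may assume that $Y$ is smooth with bounded Hessian. The log-concave weight $\sigma$ satisfies Cheeger's inequality: $\int|g|\sigma\le C\int|\nabla g|\sigma$ whenever $g$ has $\sigma$-median zero \cite{Bob}. Choose $\mu$ so that $f=z\cdot\nabla Y-\mu$ has median zero. Taking $g=f|f|$, we get $\int f^2\sigma\le CA$, where $A=\int|f||\nabla f|\sigma$.

Convexity gives $|\nabla f|^2\le\Delta Y\,\nabla^2Y[z,z]$. Hence
\[
A^2\le\int\sigma\,\nabla^2Y[z,z]\cdot\int f^2\sigma\,\Delta Y .
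\]
The last factor equals $-\int\nabla Y\cdot\nabla(f^2\sigma)\le C\|\nabla Y\|_\infty A$. Dividing by $A$ completes the proof. \qed

\medskip
For two minimizers along a sequence $a\nearrow a^*$, we now write
\[
z=\frac{y_2-y_1}{\eps_1},\qquad s=\frac{\eps_2}{\eps_1}-1,\qquad\zeta(x)=z+sx,
\]
so that $y_2+\eps_2x=y_1+\eps_1(x+\zeta(x))$. By Proposition \ref{key}, it suffices to show that $z=0$ and $s=0$ for large $n$. Since $\nabla_\xi J(\xi_1,v_1)=0$, the quantity $\eps_2^{-2}\Gamma_1$ is the sum of the first-order Taylor remainders of the terms of \eqref{J}.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}(i).} Label the minimizers so that $\eps:=\eps_1\ge\eps_2$; then $k_1\le k_2$. Since $\int W|u|^2\to0$, we have $|y_j|\le R+o(1)$, and so $|z|\le3R/\eps$.

Let $W_c$ be the supremum of the affine functions supporting $W|_{B_{50R}}$ at points of $B_{45R}$. It is convex and Lipschitz on $\R^2$. The remainder $W_r=W-W_c$ vanishes on $B_{45R}$. Therefore
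\begin{equation}\label{Nr}
N_{W_r}(y',\eps')\le Ce^{-10R/\eps'}\quad\text{for }|y'|\le2R\text{ and small }\eps' .
\end{equation}
We also have
\begin{equation}\label{pos}
\int_{B_{2R}}\nabla^2W_c[z,z]\ge c|z|^2 .
\end{equation}
Otherwise $W$ would be affine on all chords of $B_{2R}$ in some direction. Being nonnegative, it would vanish on the whole chord through one of its zeros, contrary to $\inf_{|x|\ge R}W>0$.

Put
\[
Y(x)=W_c(y_1+\eps x),\qquad\B=Y(x+\zeta)-Y(x)-\zeta\cdot\nabla Y(x)\ge0 .
\]
Then $|\nabla Y|\le C\eps$. If $T$ denotes the Taylor remainder of $P_{W_r}(\cdot,|v_1|^2)$, the convexity of $\eps\mapsto\eps^{-2}$ gives
\begin{equation}\label{low}
\eps_2^{-2}\Gamma_1\ge c(\eps_2-\eps_1)^2+\int\B|v_1|^2-|T| .
\end{equation}

\noindent{\em Step 1. We claim that $|s|\le C\eps$.} By \eqref{P} and \eqref{Nr}, $|T|\le C\eps^4$. The same estimates hold with the indices exchanged, so
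\[
\Gamma\ge c(\eps_2^2-\eps_1^2)^2-C\eps^6 .
\]
Each $U_j$ is a constant plus $O(\eps^3e^{|x|/4})$, so \eqref{Theta} holds with $\Theta=C\eps^3$. Proposition \ref{key} yields $|\eps_2^2-\eps_1^2|\le C\eps^3$, as claimed.

\smallskip
\noindent{\em Step 2. A lower bound for $\Gamma_1$.} Put $\sigma=e^{-2k_1|x|}$, $\tau=e^{-8R/\eps}$, $d^2=|z|^2+s^2$, $B=B_{10R/\eps}$, and
\[
X=\int\B\sigma,\qquad Z=\int\sigma\,\nabla^2Y[z,z],\qquad S=\eps^2s^2+\eps X .
\]
We shall prove
\begin{equation}\label{S}
d^2\le C\eps^{-2}e^{7R/\eps}S,\qquad Z\le C\eps^{-2}S,\qquad\Gamma_1\ge c\eps^2S .
\end{equation}
Note that $\zeta(x+t\zeta(x))=(1+ts)\zeta(x)$. For $\varrho=\sigma$ or $\varrho=e^{-|x|}$, Taylor's formula and a change of variables therefore give
\begin{equation}\label{tay}
\int\B\varrho=\int_0^1\frac{1-t}{(1+ts)^4}\int_{\R^2}\varrho\Big(\frac{x-tz}{1+ts}\Big)\nabla^2Y[\zeta,\zeta]\ dt .
\end{equation}
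One integration by parts, using $|\nabla Y|\le C\eps$, shows that
\begin{equation}\label{tail}
\int e^{-|x|}\Delta Y\le C\eps,\qquad\int e^{-|x|}\B\le C\eps d^2 .
\end{equation}
Outside $B$ we have $(1+|x|)\sigma\le C\tau e^{-|x|}$. Hence
\begin{equation}\label{tail2}
\int_{B^c}\sigma\,\nabla^2Y[z,z]+\int_{B^c}(1+|x|)\B\sigma\le C\tau d^2 .
\end{equation}

For $0\le t\le\eps$ and $x\in B$ we have $|x-tz|/(1+ts)\le|x|+C$. So \eqref{tay} implies $X\ge c\eps\int_B\sigma\,\nabla^2Y[\zeta,\zeta]$. Moreover,
\[
\nabla^2Y[z,z]\le2\nabla^2Y[\zeta,\zeta]+2s^2|x|^2\Delta Y .
\]
Together with \eqref{tail} and \eqref{tail2}, this gives
\[
Z\le C\eps^{-1}X+C\eps s^2+C\tau d^2\le C\eps^{-2}S+C\tau d^2 .
\]
On the other hand, $\sigma\ge e^{-7R/\eps}$ wherever $|y_1+\eps x|<2R$. By \eqref{pos}, $Z\ge ce^{-7R/\eps}|z|^2$. The last two bounds on $Z$ imply the first inequality of \eqref{S}. In particular $\tau d^2=o(1)S$, and the second inequality follows.

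By Step 1, \eqref{P} and \eqref{Nr}, we now have $|T|\le C\tau d^2$. Lemma \ref{L2} gives $|v_1|^2\ge c\eps\sigma$ on $B$. The third inequality thus follows from \eqref{low} and \eqref{tail2}.

\smallskip
\noindent{\em Step 3. An upper bound for $\Gamma$.} Let
\[
f=Y(x+\zeta)-Y(x)=\B+z\cdot\nabla Y+s\,x\cdot\nabla Y .
\]
We have $\B\le C\eps|\zeta|\le C(1+\eps^2|x|)$, so $\int\B^2\sigma\le CX+C\tau d^2$ by \eqref{tail2}. Lemma \ref{L5} and \eqref{S} give
\[
\inf_\mu\int|f-\mu|^2\sigma\le C(X+\tau d^2+\eps Z+\eps^2s^2)\le C\eps^{-1}S .
\]
The part of $U_2-U_1$ coming from $W_c$ is $\eps_2^2f+(\eps_2^2-\eps_1^2)Y$. Since $k_1\le k_2$, Lemma \ref{L1} gives $\big||v_1|^2-|v_2|^2\big|\le C\sqrt\sigma\,|\phi|$. The part coming from $W_r$ is estimated by \eqref{P}, \eqref{diff} and \eqref{Nr}. Thus \eqref{Theta} holds with
\[
\Theta=C\eps^2\big(\eps^{-1/2}S^{1/2}+\eps|s|+\tau d\big)\le C\eps^{3/2}S^{1/2}.
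\]
Since $(b_2-b_1)^2\le C\eps^2S$, Proposition \ref{key} and \eqref{S} yield $c\eps^2S\le o(\eps^2)S$. Hence $S=0$, and $d=0$ by \eqref{S}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T2}(ii).} It suffices to consider a sequence of type (S2). This time we label the minimizers so that $s\ge0$. Put $\E_j=\E(v_j)$; then $0<\E_j\to0$. Let $[P]=\|\nabla P\|_{L^2(B_1)}$, which is a norm on polynomials of degree at most $m$ modulo constants. We use the equivalence of norms in finite dimensions, and the bound $|v_j|\ge c$ on $B_1$.

By \eqref{norm}, the equation $\nabla_\xi J(\xi_j,v_j)=0$ reads
\[
\int\nabla U_j\,|v_j|^2=0,\qquad2\E_j=\frac{b_j^2}2M(v_j)+\int x\cdot\big(\nabla U_j(x)-\nabla U_j(0)\big)|v_j|^2 .
\]
The polynomial in the last integral is nonnegative, and it determines $\nabla^2U_j$. So the coefficients of $\nabla^2U_j$ are $O(\E_j)$. The first identity then gives $[U_j]\le C\E_j$.

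With $\B=U_1(x+\zeta)-U_1(x)-\zeta\cdot\nabla U_1(x)\ge0$, we have exactly
\begin{equation}\label{poly}
\Gamma_1=\E_1s^2(3+2s)+\frac{\Omega^2}4M(v_1)\eps_2^2(\eps_2-\eps_1)^2+(1+s)^2\int\B|v_1|^2 .
\end{equation}
The middle term is at least $c(b_2-b_1)^2$. Proposition \ref{key} therefore gives
\begin{equation}\label{poly2}
\Gamma\le C[U_2-U_1]^2\le C(\E_1+\E_2)^2\to0 .
\end{equation}
If $s\ge1$, then \eqref{poly} and its analogue for $\Gamma_2$ give $\Gamma\ge\E_1+\E_2/4$, which contradicts \eqref{poly2}. So $s<1$, and $\E_1s^2+\int_{B_1}\B\le C\Gamma$.

For fixed $x$, the function $t\mapsto\nabla^2U_1(x+t\zeta)[\zeta,\zeta]$ is a nonnegative polynomial of bounded degree. Its integral against $1-t$ over $[0,1]$ is $\B(x)$. Hence $\nabla^2U_1[\zeta,\zeta]\le C\B$, and
\[
[z\cdot\nabla U_1]^2\le\int_{B_1}\Delta U_1\,\nabla^2U_1[z,z]\le C\E_1\Big(\int_{B_1}\B+\E_1s^2\Big)\le C\E_1\Gamma .
\]
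Finally,
\[
U_2-U_1=(1+s)^2(\B+z\cdot\nabla U_1+s\,x\cdot\nabla U_1)+(2s+s^2)U_1,
\]
so $[U_2-U_1]^2\le C(\Gamma^2+\E_1\Gamma)=o(1)\Gamma$. By \eqref{poly2}, $\Gamma=0$. Thus $s=0$ and $\nabla^2U_1[z,z]\equiv0$. Since $U_1$ tends to infinity, $z=0$. \qed

\section{Proof of Theorem \ref{T3}}

We first study a one-dimensional problem. Let
\[
\mathcal P=\Big\{\psi\in L^2(\R):\ \operatorname{supp}\hat\psi\subset[-1,1],\ \int|t||\psi|^2dt<\infty\Big\}.
\]
By the Paley--Wiener theorem, the elements of $\mathcal P$ are entire functions of exponential type. The space is stable under differentiation, which acts as convolution with a Schwartz function, and under division by $t-z_0$ at a zero $z_0$. Bounded subsets of $\mathcal P$ are precompact in $L^2$. Within $\mathcal P$, convergence in $L^2$ implies convergence in $L^4$ and locally uniform convergence in $\C$.

For $L\ge0$ let $\omega_L(t)=(|t|-L)_+$, and let $g=(2\pi)^{-1/2}$. The functional
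\[
I_L(\psi)=\int_\R\Big(\omega_L|\psi|^2-\frac g2|\psi|^4\Big)dt
\]
then attains its minimum on $\{\psi\in\mathcal P:\|\psi\|_2=1\}$.

\begin{lem}\label{L6}
Let $\psi$ be a minimizer of $I_L$ such that $|\psi|$ is even on $\R$. Then:
\begin{enumerate}
\item[(i)] all zeros of $\psi$ are real;
\item[(ii)] $\psi(\pm L)\ne0$;
\item[(iii)] $\psi$ has a zero in $[-L,L]$ if $L\ge L_0$, where $L_0>0$ is an absolute constant.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} Let $\mu$ be the Lagrange multiplier, and put $A=\omega_L-g|\psi|^2-\mu$. Then $\int A\psi\bar\varphi=0$ for all $\varphi\in\mathcal P$. The second variation gives
\[
\mathcal Q(\varphi):=\int A|\varphi|^2-2g\int(\re\bar\psi\varphi)^2\ge0\qquad\text{if }\re\int\bar\psi\varphi=0 .
\]

1. We use the classical device of reflecting a zero. If $z_0$ is a non-real zero, then $\psi^*=\psi\,\frac{t-\bar z_0}{t-z_0}\in\mathcal P$ has the same modulus as $\psi$ on $\R$. Its component $\varphi=\psi^*-c\psi$ orthogonal to $\C\psi$ is nonzero, and $\int A|\varphi|^2=0$. Hence $\mathcal Q(\varphi)+\mathcal Q(i\varphi)=-2g\int|\psi|^2|\varphi|^2<0$, a contradiction.

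2. Testing the Euler--Lagrange equation with $\varphi'$ shows that the bilinear form of $\mathcal Q$ satisfies
\[
\mathcal Q(\psi',\varphi)=-\re\int\omega_L'\psi\bar\varphi .
\]
In particular $\mathcal Q(\psi')=|\psi(L)|^2$. Also $\re\int\bar\psi\psi'=0$. Suppose $\psi(\pm L)=0$. By the Cauchy--Schwarz inequality, $\mathcal Q(\psi',\varphi)=0$ whenever $\re\int\bar\psi\varphi=0$. The function $\varphi=\frac{\psi}{t-L}+\frac{\psi}{t+L}\in\mathcal P$ satisfies this condition, because $|\psi|$ is even. However,
\[
\mathcal Q(\psi',\varphi)=-\int_{|t|>L}\frac{2|t|}{t^2-L^2}|\psi|^2dt<0 .
\]

3. Suppose (iii) fails along a sequence $L\to\infty$. A fixed test function shows $\min I_L\le-c$. Hence $\|\psi\|_\infty\ge c$ and $\int\omega_L|\psi|^2\le C$. Since $\|\psi'\|_\infty\le C$, the modulus $|\psi|$ has a maximum point $t_L\in[0,L+C]$. A subsequence of $\psi(t_L+\cdot)$ converges locally uniformly in $\C$ to a nonzero entire function of exponential type which lies in $L^2(\R)$. By (i) and Hurwitz's theorem, all its zeros lie in $[-C,\infty)$. This contradicts the Cartwright--Levinson theorem \cite[Lecture 17]{Lev}, according to which the zeros of such a function have the same positive density in the left and right half-planes. \qed

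\medskip
We now realize $I_L$ as a limit of the planar problem. By scaling we may take $\Omega=1$. The gauge factor $e^{ix_1x_2/2}$ replaces $D_\Omega$ by $D=(\partial_1+ix_2,\partial_2)$. For small $a>0$ put $\beta=(\log\frac1a)^{1/2}$, $\kappa=\beta^{-1/2}$, and
\begin{equation}\label{trap}
W_{a,L}(x)=a\kappa\Big(\omega_{L,a}(\kappa x_1)+e^{-\beta\kappa-\beta^2/4}\cosh(\beta x_2)+a|x|^2\Big),
\end{equation}
where
\[
\omega_{L,a}(t)=\tfrac12\Big(\sqrt{(t-L)^2+a^2}+\sqrt{(t+L)^2+a^2}\Big)-L .
\]
We have $\omega_L\le\omega_{L,a}\le\omega_L+a$. The traps \eqref{trap} are real-analytic, uniformly convex and even in each variable, and they satisfy $(V)$. We write
\[
\tilde u(t,x_2)=\kappa^{-1/2}u(t/\kappa,x_2),\qquad\chi(x_2)=\pi^{-1/4}e^{-x_2^2/2}.
\]
Then $\|u\|_4^4=\kappa\|\tilde u\|_4^4$ and $\int\chi^4=g$.

\begin{lem}\label{L7}
Let $a\to0$ and $L_a\to L$, and let $u$ be a minimizer of $e_F(a)$ in the trap $W_{a,L_a}$. Along a subsequence, $\tilde u\to\psi(t)\chi(x_2)$ in $L^2(\R^2)$, where $\psi$ is a minimizer of $I_L$.
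\end{lem}

\noindent{\bf Proof.} Let $\hat u(q,x_2)$ be the unitary Fourier transform of $u$ in $x_1$. Then
\[
\|Du\|_2^2=\iint\big(|\partial_2\hat u|^2+(x_2+q)^2|\hat u|^2\big).
\]
Decompose $u=u_0+u_1$ orthogonally, with $\hat u_0=f(q)\chi(x_2+q)$ in the lowest Landau level. The harmonic oscillator has eigenvalues $1,3,\dots$, so $\|Du_0\|_2=\|u_0\|_2$ and
\begin{equation}\label{gap}
\|Du\|_2^2-1\ge\tfrac23\|Du_1\|_2^2\ge2\|u_1\|_2^2 .
\end{equation}

1. Let $\hat\varphi\in C_c^\infty(-1,1)$ with $\|\varphi\|_2=1$. Consider the test function with $u_1=0$ and $f(q)=\kappa^{-1/2}\hat\varphi(q/\kappa)$. Its rescaling has Fourier transform $\hat\varphi(q)\chi(x_2+\kappa q)$, and so tends to $\varphi\chi$ in the Schwartz space. We have
\[
\int\cosh(\beta x_2)\chi^2(x_2+q)\,dx_2=e^{\beta^2/4}\cosh(\beta q).
\]
The second term in the bracket of \eqref{trap} therefore contributes $e^{-\beta\kappa}\int\cosh(\beta\kappa q)|\hat\varphi|^2dq\to0$, as $\beta\kappa\to\infty$. The third contributes $O(a\kappa^{-2})\to0$. By dilation and mollification of the Fourier transform, such $\varphi$ approximate every normalized element of $\mathcal P$. Hence
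\begin{equation}\label{up}
\limsup\frac{e_F(a)-1}{a\kappa}\le\min I_L .
\end{equation}

2. For the minimizer, \eqref{GN} and \eqref{up} give $\delta\|Du\|_2^2+\int W|u|^2\le1+Ca$. By \eqref{gap},
\[
\|Du_1\|_2^2+\|u_1\|_2^2+\int W|u|^2\le Ca .
\]
Let $\Xi(x_2)=\min\{\cosh\beta x_2,\,e^{\beta^2}\}$. Since $\Xi\le1/a$,
\[
\int\Xi|u_0|^2\le2\int\Xi|u|^2+\frac2a\|u_1\|_2^2\le C\kappa^{-1}e^{\beta\kappa+\beta^2/4}.
\]
The function $q\mapsto\int\Xi(x_2)\chi^2(x_2+q)dx_2$ is even and nondecreasing in $|q|$. At $q_0=\kappa(1+\sqrt\kappa)$ it is at least $ce^{\beta q_0+\beta^2/4}$, as one sees by integrating over $|x_2+q_0+\beta/2|\le1$. Consequently
\[
\int_{|q|>q_0}|f|^2dq\le C\kappa^{-1}e^{-1/\sqrt\kappa}.
\]

Let $u^\flat$ be the part of $u_0$ with $|q|\le q_0$, and let $r=u-u^\flat$. Then $\|r\|_2+\|Dr\|_2=O(\kappa)$. By \eqref{GN}, $\tilde r\to0$ in $L^2\cap L^4$. The rescaling of $u^\flat$ has Fourier transform $\hat\varphi_a(q)\chi(x_2+\kappa q)$, where $\|\varphi_a\|_2\le1$ and $\hat\varphi_a$ is supported in $|q|\le1+\sqrt\kappa$. It differs from $\varphi_a\chi$ by $O(\kappa)$ in $H^1$. Thus $\tilde u=\varphi_a\chi+o(1)$ in $L^2\cap L^4$, with $\varphi_a$ bounded in $H^1(\R)$. Finally,
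\[
\frac{e_F(a)-1}{a\kappa}\ge\int\omega_{L_a}(t)|\tilde u|^2-\frac12\int|\tilde u|^4 .
\]
By \eqref{up}, the first integral is bounded, so no mass escapes to infinity. Along a subsequence, $\varphi_a\to\psi\in\mathcal P$ in $L^2\cap L^4$, with $\|\psi\|_2=1$. Fatou's lemma and \eqref{up} give $I_L(\psi)\le\min I_L$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{T3}.} Let $\mathcal M\subset[0,L_0]\times L^2(\R^2)$ be the compact set of pairs $(L,\psi\chi)$ such that $\psi$ minimizes $I_L$ and $|\psi|$ is even. Let $\mathcal M_1$ be the subset on which $\psi$ has a zero in $[-L,L]$, and let $\mathcal M_0=\mathcal M\setminus\mathcal M_1$.

The set $\mathcal M_1$ is closed. It is also open in $\mathcal M$. Indeed, by Lemma \ref{L6}(ii), such a zero lies in $(-L,L)$. It persists under small perturbations by Hurwitz's theorem, and it remains real by Lemma \ref{L6}(i). So $\mathcal M_0$ and $\mathcal M_1$ are disjoint compact sets, and they have disjoint open neighborhoods $\mathcal O_0$ and $\mathcal O_1$. By Lemma \ref{L6}, the points of $\mathcal M$ with $L=0$ belong to $\mathcal M_0$, and those with $L=L_0$ belong to $\mathcal M_1$.

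Suppose that, along a sequence $a\to0$, the minimizer in the trap $W_{a,L}$ is unique for every $L\in[0,L_0]$. Since the problem is invariant under $x\mapsto-x$, each minimizer then has even modulus. The set
\[
\mathcal C_a=\{(L,\tilde u):\ 0\le L\le L_0,\ u\text{ is a minimizer in the trap }W_{a,L}\}
\]
is compact. It projects onto $[0,L_0]$, and its fibres are circles. Hence it is connected. By Lemma \ref{L7}, for small $a$ it is contained in $\mathcal O_0\cup\mathcal O_1$, its fibre over $0$ lies in $\mathcal O_0$, and its fibre over $L_0$ lies in $\mathcal O_1$. This is a contradiction.

Therefore, for every sufficiently small $a>0$, uniqueness fails in $W_{a,L}$ for some $L\in[0,L_0]$. \qed

\end{document}
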